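# A resolvent proof of the Potapov–Sukochev theorem on the bounded transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a self-adjoint operator whose resolvent lies in a noncommutative symmetric space $\mathcal E$. Potapov and Sukochev used double operator integrals to prove that $D(1+D^2)^{-1/2}$ is Lipschitz and continuously differentiable in the norm of $\mathcal E$ under bounded perturbations of $D$. We give a short proof from the resolvent identity and the Cauchy–Schwarz inequality. It also gives real analyticity, and a Lipschitz bound for perturbations of any size.

## 1. The theorem

Let $\mathcal M$ be a von Neumann algebra on a Hilbert space $\mathcal H$, with self-adjoint part $\mathcal M_{sa}$ and a normal semifinite faithful trace $\tau$. Let $\mathcal E=E(\mathcal M,\tau)$ be the noncommutative symmetric space associated with a symmetric Banach function space $E$. Thus $\|X\|_{\mathcal E}=\|\mu(X)\|_E$, where $\mu(X)$ is the singular value function.

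We use only two basic properties of this norm (see [FK, Lemma 2.5]). For $X\in\mathcal M$ and $Y\in\mathcal E\cap\mathcal M$:

- **(E1)** $XY\in\mathcal E$ and $\|XY\|_{\mathcal E}\le\|X\|\,\|Y\|_{\mathcal E}$.
- **(E2)** If $0\le X\le Y$, then $X\in\mathcal E$ and $\|X\|_{\mathcal E}\le\|Y\|_{\mathcal E}$.

For $\alpha>0$ and $t\in\mathbb R$ put
$$
h_\alpha(t)=(\alpha^2+t^2)^{-1/2},\qquad f_\alpha(t)=t\,h_\alpha(t).
$$
The usual bounded transform is $f_1$.

**Theorem.** *Let $D$ be a self-adjoint operator affiliated with $\mathcal M$, and let $\alpha>0$. Suppose that $h_\alpha(D)\in\mathcal E$, and put $N=\|h_\alpha(D)\|_{\mathcal E}$.*

**(a)** *For every $V\in\mathcal M_{sa}$, the operator $\Phi(V)=f_\alpha(D+V)-f_\alpha(D)$ lies in $\mathcal E$, and*
$$
\|f_\alpha(D+V)-f_\alpha(D)\|_{\mathcal E}\le 7N\,\|V\|.
$$

**(b)** *The map $\Phi:\mathcal M_{sa}\to\mathcal E$ is real analytic. In particular, it is continuously Fréchet differentiable.*

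**(c)** *If $a\in\mathcal M$ preserves $\operatorname{dom}D$ and $[D,a]$ extends to an element of $\mathcal M$, then $[f_\alpha(D),a]\in\mathcal E$ and*
$$
\|[f_\alpha(D),a]\|_{\mathcal E}\le 4N\,\|[D,a]\|.
$$

### Previous results

Potapov and Sukochev [PS] proved:

- part (a) for $\|V\|\le1$, with $c\max\{1,\alpha^{-1/2}\}$ in place of $7$ (Theorem 17);
- that $\Phi$ preserves differentiability and continuous differentiability of paths, for $\alpha=1$ (Theorems 22 and 23);
- part (c), with an unspecified constant (Theorem 11).

These statements make up their principal result. Earlier perturbation estimates [CP, S, CPS1] treated particular spaces, and either lost some summability or gave only Hölder continuity.

The commutator estimate already has a short proof. For invertible $D$ and $a^*=-a$, Schrohe, Walze and Warzecha [SWW, Proposition 1] showed that
$$
\pm[\operatorname{sgn}D,a]\le\|[D,a]\|\,|D|^{-1}.
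$$
The semifinite version is in [CPRS, §2.1]. Applied to a $2\times2$ operator matrix, their argument also bounds differences in terms of the resolvents of both operators. Comparing the two resolvents then gives a local Lipschitz estimate, but not differentiability.

The only proof of the full result that I know is the one in [PS]. The related papers [CPS2], on differentiability in operator norm, and [Po], on factorizations of commutators, also use double operator integrals.

### What is new

The main contribution is the proof of (a) and (b). In [PS], $\Phi(V)$ is written as a double operator integral applied to $V$, and this integral itself depends on $V$. The Lipschitz estimate there uses Peller's Besov space criterion, a Fourier factorization of the symbol, a three-lines inequality, and a bootstrap to remove $\|h_\alpha(D+V)\|_{\mathcal E}$ from the bound. Differentiability needs a further argument with imaginary powers and the $2$-convexification of $\mathcal E$.

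We replace all of this by the identity
$$
\Phi(V)=J(V-VR_VV).
$$
Here $R_V$ is the resolvent of $D+V$, and $J$ is a bounded real-linear map into $\mathcal E$ that **does not depend on $V$**. The dependence on $V$ therefore only has to be studied in operator norm, where it is given by a Neumann series.

The identity also strengthens [PS]. The constant in (a) is independent of both $\|V\|$ and $\alpha$, and (b) gives analyticity. No novelty is claimed for (c), which is included to make the proof of the principal result complete.

The ingredients are classical. Writing the sign function as an integral of resolvents is standard [K, Chapter VI, §5], and so is expanding such integrals by the resolvent identity (see, for example, [FLT]). The expression $V-VR_VV$ is the $T$-matrix of scattering theory. The idea of estimating in the operator order before taking the ideal norm comes from [SWW].

## 2. Proof

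Write $\operatorname{Re}X=(X+X^*)/2$. For $s\ge0$ and $t\in\mathbb R$ let
$$
r_s(t)=\bigl(t-i\sqrt{\alpha^2+s^2}\bigr)^{-1}.
$$
Then $|r_s(t)|^2=(\alpha^2+t^2+s^2)^{-1}$ and $\operatorname{Re}r_s(t)=t\,|r_s(t)|^2$, so
$$
\frac2\pi\int_0^\infty|r_s(t)|^2\,ds=h_\alpha(t),\qquad
\frac2\pi\int_0^\infty\operatorname{Re}r_s(t)\,ds=f_\alpha(t).
\tag{1}
$$
For fixed $t$ the integrands have constant sign, and the right-hand sides are bounded in $t$. By the spectral theorem and Fubini's theorem, both identities hold in the weak operator sense with any self-adjoint operator in place of $t$.

Let $\mathcal B$ be the Banach algebra of bounded norm-continuous functions $[0,\infty)\to\mathcal M$, with the supremum norm. Regard elements of $\mathcal M$ as constant functions. For $V\in\mathcal M_{sa}$ put
$$
R_V(s)=r_s(D+V),\qquad R=R_0 .
$$
Since $\|R_V(s)\|\le(\alpha^2+s^2)^{-1/2}$, we have $R_V\in\mathcal B$ and $\|R_V\|\le1/\alpha$. Define a real-linear map $J:\mathcal B\to\mathcal M_{sa}$ by the norm-convergent integral
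$$
J(X)=-\frac2\pi\int_0^\infty\operatorname{Re}\bigl(R(s)X(s)R(s)\bigr)\,ds .
$$

**Lemma.** *For every $X\in\mathcal B$ we have $J(X)\in\mathcal E$ and $\|J(X)\|_{\mathcal E}\le2N\|X\|$.*

*Proof.* Let $\xi\in\mathcal H$. The operator $R(s)$ is normal, so $\|R(s)^*\xi\|=\|R(s)\xi\|$. By the Cauchy–Schwarz inequality and (1),
$$
\begin{aligned}
|\langle J(X)\xi,\xi\rangle|
&\le\frac2\pi\int_0^\infty\bigl|\langle X(s)R(s)\xi,R(s)^*\xi\rangle\bigr|\,ds\\
&\le\|X\|\,\frac2\pi\int_0^\infty\|R(s)\xi\|^2\,ds
=\|X\|\,\langle h_\alpha(D)\xi,\xi\rangle .
\end{aligned}
$$
Put $Y=\|X\|\,h_\alpha(D)$. The two operators $\frac12(Y\pm J(X))$ then lie between $0$ and $Y$, and their difference is $J(X)$. Apply (E2). ∎

**The identity.** The resolvent identity gives $R_V-R=-R_VVR$ and $R_V=R-RVR_V$. Substituting the second formula into the right side of the first, we get
$$
R_V-R=-R\,(V-VR_VV)\,R .
$$
Take real parts and integrate over $s$. By (1),
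$$
\boxed{\,f_\alpha(D+V)-f_\alpha(D)=J(V-VR_VV).\,}
\tag{2}
$$
In particular $\Phi(V)\in\mathcal E$ for every $V\in\mathcal M_{sa}$.

**Proof of (b).** For $V,W\in\mathcal M_{sa}$ with $\|W\|<\alpha$, the Neumann series
$$
R_{V+W}=\sum_{n\ge0}(-R_VW)^nR_V
$$
converges in $\mathcal B$, its $n$th term having norm at most $\alpha^{-n-1}\|W\|^n$. Hence $V\mapsto R_V$ is real analytic from $\mathcal M_{sa}$ to $\mathcal B$, and so is $V\mapsto V-VR_VV$. By (2), $\Phi$ is the composition of this last map with the bounded real-linear map $J:\mathcal B\to\mathcal E$. ∎

**Proof of (a).** If $\|V\|\le\alpha$, then $\|V-VR_VV\|\le2\|V\|$. So (2) and the Lemma give
$$
\|f_\alpha(D+V)-f_\alpha(D)\|_{\mathcal E}\le4\,\|h_\alpha(D)\|_{\mathcal E}\,\|V\|
\qquad(\|V\|\le\alpha).
\tag{3}
$$

Now suppose that $\beta:=\|V\|>\alpha$. Since $0\le h_\beta\le h_\alpha$, (E2) gives $h_\beta(D)\in\mathcal E$ and $\|h_\beta(D)\|_{\mathcal E}\le N$. We may therefore apply (3) with $\beta$ in place of $\alpha$:
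$$
\|f_\beta(D+V)-f_\beta(D)\|_{\mathcal E}\le4N\beta .
\tag{4}
$$

It remains to replace $f_\beta$ by $f_\alpha$. Write $f_\alpha(t)-f_\beta(t)=g(t)(t-i\beta)^{-1}$. The numbers $f_\alpha(t)$ and $f_\beta(t)$ have the same sign, and $|f_\beta|\le|f_\alpha|\le1$. Hence
$$
|g(t)|\le\bigl(1-|f_\beta(t)|\bigr)\sqrt{t^2+\beta^2}=\sqrt{t^2+\beta^2}-|t|\le\beta .
$$
The resolvent $(D-i\beta)^{-1}$ is a unitary of $\mathcal M$ times $h_\beta(D)$. Also
$$
(D+V-i\beta)^{-1}=\bigl(1-(D+V-i\beta)^{-1}V\bigr)(D-i\beta)^{-1},
\tag{5}
$$
and the first factor on the right has norm at most $2$. By (E1),
$$
\|(f_\alpha-f_\beta)(D)\|_{\mathcal E}\le N\beta,\qquad
\|(f_\alpha-f_\beta)(D+V)\|_{\mathcal E}\le2N\beta .
$$
Together with (4), this gives $\|\Phi(V)\|_{\mathcal E}\le7N\beta$. ∎

**Proof of (c).** Put $b=[D,a]$. Since $a$ preserves $\operatorname{dom}D$, for nonreal $z$ we have
$$
[(D-z)^{-1},a]=-(D-z)^{-1}b\,(D-z)^{-1}.
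$$
Write $b=b_1+ib_2$ with $b_j\in\mathcal M_{sa}$, so that $\|b_j\|\le\|b\|$. Then
$$
[\operatorname{Re}R,a]=-\tfrac12(RbR+R^*bR^*)
=-\operatorname{Re}(Rb_1R)-i\operatorname{Re}(Rb_2R).
$$
Integrating and using (1), we get $[f_\alpha(D),a]=J(b_1)+iJ(b_2)$. Apply the Lemma. ∎

## 3. The statements of Potapov and Sukochev

Parts (a) and (c) contain Theorems 17 and 11 of [PS]. Part (a) also gives the inequality in the abstract of [PS], with no restriction on the size of the perturbation. We check the remaining formulations of the principal result, taking $\alpha=1$.

**Fredholm modules** ([PS, Corollary 21]). Let $(\mathcal M,D,\mathcal A)$ be an $\mathcal E$-summable spectral triple, and put $F=f_1(D)$. Then $|1-F^2|^{1/2}=h_1(D)\in\mathcal E$. By (c), the $*$-algebra $\{a\in\mathcal A:[F,a]\in\mathcal E\}$ contains the dense subalgebra $\{a\in\mathcal A:[D,a]\in\mathcal M\}$. So $(\mathcal M,F,\mathcal A)$ is an $\mathcal E$-summable pre-Breuer–Fredholm module.

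The same holds for every $D+V$ with $V\in\mathcal M_{sa}$, because identity (5) with $\beta=1$ shows that $h_1(D+V)\in\mathcal E$. The Lipschitz estimate in the corollary is (a).

**Paths** ([PS, Theorems 22 and 23]). Let $D_t=D+V_t$, where $V_t\in\mathcal M_{sa}$ and $V_0=0$, and put $F_t=f_1(D_t)$. Then $F_t-F_0=\Phi(V_t)$. By (b) and the chain rule, this path is differentiable in $\mathcal E$ at every point where $V_t$ is differentiable in operator norm. It is $C^1$ in $\mathcal E$ whenever $V_t$ is $C^1$ in operator norm.

**The formula for the derivative** ([PS, Theorem 22]). By (2) and the Lemma,
$$
\|\Phi(V)-J(V)\|_{\mathcal E}\le2N\|V\|^2 .
$$
So if $\dot V_0=G$, then
$$
\dot F_0=J(G)=-\frac1\pi\int_0^\infty\bigl(r_s(D)\,G\,r_s(D)+\overline{r_s}(D)\,G\,\overline{r_s}(D)\bigr)\,ds .
$$
This is the double operator integral of $G$, in separated form, with symbol
$$
-\frac2\pi\int_0^\infty\operatorname{Re}\bigl(r_s(\lambda)r_s(\mu)\bigr)\,ds
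=\frac{f_1(\lambda)-f_1(\mu)}{\lambda-\mu}.
$$
The equality follows from (1) and $r_s(\lambda)-r_s(\mu)=-(\lambda-\mu)r_s(\lambda)r_s(\mu)$. By continuity, the value on the diagonal is $f_1'(\lambda)$. Thus $\dot F_0$ is the operator denoted $T_{\psi_f}(G)$ in [PS].

**Remark on generality.** Section 2 does not use the trace, the completeness of $\mathcal E$, or the monotonicity under submajorization assumed in [PS]. No integral is taken in $\mathcal E$, and its triangle inequality is applied only to sums of two or three terms.

The proof therefore works in any von Neumann algebra, for any quasi-normed ideal satisfying (E1) and (E2). Examples are the Schatten classes with $0<p<1$ and the weak trace class. The constants in (a) and (c) then depend on the constant in the quasi-triangle inequality. The map $J$ is still bounded, so $\Phi$ still carries $C^1$ paths to $C^1$ paths.
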